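# A uniform Berry–Esseen theorem on multivariate and non-smooth $M$-estimators for geometrically ergodic Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\{X_n\}_{n\ge0}$ be a $V$-geometrically ergodic chain, and let $\widehat\alpha_n$ be a consistent approximate root of $\sum_{k\le n}\psi(\alpha,X_{k-1},X_k)$, $\alpha\in\mathbb R^d$. We prove a Berry–Esseen bound of order $n^{-1/2}$ for $\widehat\alpha_n$, uniformly over convex sets and over the law of the chain. The score $\psi$ may be discontinuous in $\alpha$. If it is Lipschitz, we need a moment of order $3$ for the score and of order $3/2$ for its Lipschitz constant, and neither exponent can be lowered. The theorem gives the rate $n^{-1/2}$, with no logarithm, for quantile regression and for a two-step estimator in the AR–ARCH model.

## 1. Introduction

Consider a Markov chain $\{X_n\}_{n\ge0}$ on a measurable space $E$, with kernel $Q_\theta$, $\theta\in\Theta$, and initial law $\mu$. We suppose it to be $V$-geometrically ergodic for some $V:E\to[1,\infty)$, and we write $Z_k=(X_{k-1},X_k)$. A parameter $\alpha_0=\alpha_0(\theta)$ in an open set $\mathcal A\subset\mathbb R^d$ is estimated by minimizing
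$$M_n(\alpha)=\frac1n\sum_{k=1}^nF(\alpha,Z_k).$$
More generally, the estimator $\widehat\alpha_n$ may be an approximate root of $\sum_k\psi(\alpha,Z_k)$. For a minimizer, the score $\psi$ is a gradient or subgradient of $F$.

Let $\mathcal C$ be the class of convex Borel subsets of $\mathbb R^d$, and let $\Gamma_\Sigma$ be the centered normal law with covariance $\Sigma$. Our aim is the bound
$$\sup_{\theta\in\Theta}\sup_{A\in\mathcal C}\big|\mathbb P_{\theta,\mu}\{\sqrt n(\widehat\alpha_n-\alpha_0)\in A\}-\Gamma_{\Sigma_\theta}(A)\big|=O(n^{-1/2}).\tag{BE}$$

Hervé, Ledoux and Patilea [8] proved (BE) for $d=1$. They assume that both derivatives $\xi=F'$ and $\xi=F''$ satisfy
$$|\xi(\alpha,x,y)|^m\le C\,(V(x)+V(y))\tag{1}$$
for some $m>3$. They also require $F''$ to be Lipschitz in $\alpha$ and to have a positive asymptotic variance. They point out the gap with the value $m=3$, and they leave open the joint estimation of several parameters.

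Our proof has two ingredients. The first replaces the indicator of $\{\sqrt n(\widehat\alpha_n-\alpha_0)\in A\}$ by a signed count of the roots in $A$ of a smoothed equation. The nonlinear part of the equation then enters through its *expected* flux across $\partial A$, which is much smaller than its typical size. The second is a local estimate for additive functionals that holds at the critical moment exponents.

Section 2 presents the first ingredient, for arbitrary observations. Section 3 proves the second. In Section 4 we combine them to obtain the main result, Theorem 3:

> **(R)** *Under identifiability, non-degeneracy and consistency conditions, (BE) holds in every dimension for scores that are Lipschitz in a weighted conditional mean and whose expectation has a first-order expansion with quadratic remainder. For pathwise Lipschitz scores, the moment conditions follow from (1) with $m=3$ for $\psi(\alpha_0,\cdot)$ and $m=3/2$ for the Lipschitz constant.*

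Section 5 shows that both exponents are optimal and gives two applications. Section 6 concludes, and two technical lemmas are proved in the Appendix.

We end with a comparison with earlier work. For independent data and $d=1$, the rate $n^{-1/2}$ is due to Pfanzagl [11] for smooth criteria and to Bentkus, Bloznelis and Götze [2] under convexity. For Markov chains, Hervé [7] reached $m=3$ for linear statistics $\sum_k\xi(X_k)$, and [5] treats scalar $M$-estimators for $\rho$-mixing chains.

For independent data and $d>1$, Shao and Zhang [13] obtain $n^{-1/2}$ over convex sets for twice differentiable criteria, with nine moments for the Lipschitz constant of $F$ and four for its Hessian. For Lipschitz scores with $p\ge3$ moments their rate is $n^{-1/2+1/(2p-2)}$, and with exponential moments it is $n^{-1/2}\log n$. Their general inequality and its refinement by Cai, Yang and Zhang [4] track the dimension, which we do not. Both contain a norm of the linearization remainder, which is typically of order $n^{-1/4}$ for discontinuous scores. For regression quantiles with a fixed bounded design, Portnoy [12] obtained a normal approximation of order $n^{-1/2}(\log n)^{3/2}$. As far as we know, (R) is new even for independent data.

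## 2. The Kac–Rice method revisited

Formulas of Kac–Rice type for the density of an estimator appear in Skovgaard [14] and in Almudevar, Field and Robinson [1]. We use a signed and smoothed version, based on Heinz's integral formula for the topological degree [6].

### 2.1. The result

Write $\langle w\rangle=1+|w|$ and $\mathbb K=\{1,2,4,\dots\}$. We denote closed balls by $\mathbb B(a,r)$, the adjugate of a matrix by $\operatorname{adj}$, and the density of $\Gamma_\Sigma$ by $\Gamma'_\Sigma$. Fix $h>0$. We say that $\zeta$ is *at scale $K$ from $w$* if $K$ is the least element of $\mathbb K$ with $|\zeta-w|\le hK$.

Let $\phi\ge0$ be a Schwartz function with integral one, and put $\phi_h=h^{-d}\phi(\cdot/h)$. Let $W$ be a random vector, and let $D:\mathbb R^d\to\mathbb R^d$ be a random $C^2$ field vanishing outside a fixed compact set. We suppose that $W$, $D$ and the first two derivatives of $D$ are bounded by some deterministic constant. For $0\le t\le1$, set
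$$G_t(w)=w+W+tD(w),\qquad p_t=\phi_h(G_t)\det\nabla G_t,\qquad j_t=\phi_h(G_t)\operatorname{adj}(\nabla G_t)D .$$
Finally, let $\mathcal Z$ be a random subset of $\mathbb R^d$ that is never empty.

**Assumptions.** For some $\varepsilon>0$:

- **(A1)** $\int|\mathbb E p_0(w)-\Gamma'_\Sigma(w)|\,dw\le\varepsilon$.
- **(A2)** $|\mathbb E j_t(w)|\le\varepsilon\langle w\rangle^{-d-1}$ for all $t$ and $w$.
- **(A3)** There are events $\mathcal D_{w,K}$, $K\in\mathbb K\cup\{\infty\}$, jointly measurable in $w$, such that $\mathcal D_{w,K}\cup\mathcal D_{w,\infty}$ occurs whenever a point of $\mathcal Z$ is at scale $K$ from $w$. For some numbers $b_K$,
$$\mathbb E\big[|p_1(w)|1_{\mathcal D_{w,K}}\big]\le b_K\langle w\rangle^{-d-1},\qquad\sum_{K\in\mathbb K\cup\{\infty\}}\min(1,hK)\,b_K\le\varepsilon .$$

Condition (A1) concerns the linear term and (A2) is the flux estimate. Condition (A3) says that, seen from a root of $G_1$, the set $\mathcal Z$ lies at a distance of order $\varepsilon$.

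**Theorem 1.** *Assume (A1)–(A3). If a random vector $\widehat w$ belongs to $\mathcal Z$ on an event $\mathcal E$, then*
$$\sup_{A\in\mathcal C}|\mathbb P\{\widehat w\in A\}-\Gamma_\Sigma(A)|\le C_d\,\varepsilon+\mathbb P(\mathcal E^c).$$

### 2.2. Proof of Theorem 1

The columns of $\operatorname{adj}(\nabla G_t)$ are divergence free (Piola's identity). Hence
$$\operatorname{div}j_t=\big(\nabla\phi_h(G_t)\cdot D\big)\det\nabla G_t+\phi_h(G_t)\operatorname{tr}\big(\operatorname{adj}(\nabla G_t)\nabla D\big)=\partial_tp_t .$$
Since $j_t$ has compact support, $\int p_1=\int p_0=1$.

Fix $A\in\mathcal C$. Each line parallel to a coordinate axis meets $A$ in an interval. Integrating along these lines and using (A2) gives $|\int_A\operatorname{div}\mathbb Ej_t|\le C_d\varepsilon$. With (A1), this yields
$$\Big|\mathbb E\int_Ap_1-\Gamma_\Sigma(A)\Big|\le C_d\,\varepsilon .\tag{2}$$

If $1_A(w)\ne1_A(\zeta)$, then $\operatorname{dist}(w,\partial A)\le|w-\zeta|$. So, for every $\zeta\in\mathcal Z$,
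$$\Big|\int_Ap_1-1_A(\zeta)\Big|=\Big|\int(1_A(w)-1_A(\zeta))\,p_1(w)\,dw\Big|\le\Xi,$$
where
$$\Xi=\sum_{K\in\mathbb K\cup\{\infty\}}\int_{\operatorname{dist}(w,\partial A)\le hK}|p_1(w)|1_{\mathcal D_{w,K}}\,dw .$$
Choose $\zeta=\widehat w$ on $\mathcal E$, and any point of $\mathcal Z$ otherwise. This gives
$$\Big|\int_Ap_1-1_A(\widehat w)\Big|\le\Xi+1_{\mathcal E^c}.$$
By [3, Theorem 3.1], the integral of $\langle w\rangle^{-d-1}$ over the $r$-neighborhood of the boundary of a convex set is at most $C_d\min(1,r)$. Thus $\mathbb E\,\Xi\le C_d\varepsilon$ by (A3), and (2) completes the proof. ∎

## 3. A local estimate for additive functionals of geometrically ergodic Markov chains

### 3.1. The statistical model

We omit $\theta$ from the notation and set $v=V^{1/3}$ and $h=n^{-1/2}$.

**Assumption $(\mathcal M)$.** There are $L\ge1$ and $\kappa\in(0,1)$ such that, for every $\theta$, the kernel $Q$ has an invariant probability $\pi$, and
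$$\pi(V)\le L,\qquad\mu(v)\le L,\qquad\sup_{|f|\le V}|Q^kf(x)-\pi f|\le L\kappa^kV(x)\quad(k\ge1,\ x\in E).$$

The assumptions of [8], which include $\sup_\theta\mu(V)<\infty$, imply $(\mathcal M)$. Independent observations are covered by $V\equiv1$. Hölder's inequality for the measure $|Q^k(x,\cdot)-\pi|$ gives
$$|Q^kf-\pi f|\le C\kappa^{k/3}v^j\qquad\text{if }|f|\le v^j,\quad j=1,2,3.\tag{3}$$
Constants $C,c$ and those implied by $O(\cdot)$ depend only on $d,L,\kappa$ and on the quantities fixed in each statement. They never depend on $n$ or $\theta$.

For $g$ defined on $E^2$, write
$$Qg(x)=\int g(x,y)\,Q(x,dy),\qquad\pi g=\pi(Qg),\qquad S_n(g)=\sum_{k=1}^n\big(g(Z_k)-\pi g\big).$$
Inside these expressions, a function on $E$ is read as a function of $y$. We fix a weight $U$ on $E^2$, possibly depending on $\theta$, such that
$$U(x,y)\ge\max(v(x),v(y)),\qquad Q(U^3)\le LV.\tag{4}$$
After enlarging $L$, one may take $U=v(x)+v(y)$. By Jensen's inequality, $Q(U^j)\le Cv^j$ for $j\le3$. Put
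$$[g]=\sup_x\frac{Q(|g|U)(x)}{V(x)},\qquad\text{so that}\quad Q|g|\le[g]v^2\quad\text{and}\quad\pi(|g|U)\le L[g].$$

Let $\mathcal Rg=\sum_{k\ge0}(Q^k(Qg)-\pi g)$. For $|g|,|g'|\le\Lambda U$, the asymptotic covariance is the bilinear form
$$\sigma(g,g')=\pi(gg')-\pi g\,\pi g'+\pi(g\,\mathcal Rg')+\pi(g'\,\mathcal Rg).$$
By (3), $|\mathcal Rg|\le C\Lambda v$ and $|\mathcal Rg'|\le C[g']v^2$. Therefore
$$|\sigma(g,g')|\le C\Lambda[g'].\tag{5}$$
For vector-valued $g$, we write $\Sigma(g)=(\sigma(g_i,g_j))_{i,j}$.

### 3.2. A preliminary uniform local estimate

For $\Lambda\ge1$, define two classes of functions on $E^2$:
$$\mathcal G(\Lambda)=\{g:|g|\le\Lambda\min(U,\sqrt n)\},\qquad\mathcal P(\Lambda)=\{q:|q|\le\Lambda,\ [q]\le\Lambda/n\}.$$
Sums of functions in the first class are nearly Gaussian. Sums of functions in the second are nearly compound Poisson, and nearly independent of the former.

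**Theorem 2.** *Assume $(\mathcal M)$ and (4), and fix $\Lambda\ge1$. There are $c_\Lambda>0$ and $n_0$ with the following property. Fix an integer $m\ge0$, a polynomial $P$ on $\mathbb R^{d^2}$, and a Schwartz function $\phi$ whose Fourier transform $\widehat\phi$ is supported in $\mathbb B(0,c_\Lambda)$. Let $n\ge n_0$ and $w\in\mathbb R^d$. Let $g\in\mathcal G(\Lambda)$ be $\mathbb R^d$-valued with $\Sigma(g)\succeq\mathrm{Id}/\Lambda$, and let $q\in\mathcal P(\Lambda)$ be $\mathbb R^{d^2}$-valued. Set*
$$H=\phi_h(w+hS_n(g))\,P(S_n(q)).$$

*(a) We have $|\mathbb EH|\le C\langle w\rangle^{-m}$. If $P=1$, then $|\mathbb EH-\widehat\phi(0)\Gamma'_{\Sigma(g)}(w)|\le Ch\langle w\rangle^{-m}$.*

*(b) For real $g'\in\mathcal G(\Lambda)$ and $j=1,2$,*
$$\big|\mathbb E[H\,(hS_n(g'))^j]\big|\le C(h+[g'])\langle w\rangle^{-m}.$$

*(c) For $K\ge1$ and real $q'\in\mathcal P(\Lambda)$ with $|q'|\le\Lambda U/K$,*
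$$\big|\mathbb E[H\,S_n(q')^4]\big|\le C\big(h+K^{-2}+n\pi(q'^4)\big)\langle w\rangle^{-m}.$$

The theorem rests on the following expansion.

**Lemma 1.** *There are $c_0,\kappa_0\in(0,1)$ such that the following holds. Let $0<\epsilon\le c_0$, and let $f=f_1+f_2$ be a complex function on $E^2$ with*
$$\operatorname{Re}f\le c_0,\qquad|f_1|\le\epsilon U,\qquad|f_2|\le1,\qquad[f_2]\le\epsilon^2 .$$
*Then $\mathbb E\exp\sum_{k\le n}f(Z_k)=\lambda^n(1+O(\epsilon))+O(\kappa_0^n)$, where*
$$\log\lambda=\pi f_1+\tfrac12\sigma(f_1,f_1)+\pi(e^{f_2}-1)+O(\epsilon^3).$$

**Proof of Theorem 2.** Take $g'=0$ or $q'=0$ when they do not occur. For complex parameters $z,a,b,b'$ of the appropriate dimensions, let
$$f_1=h(z\cdot g+ag'),\qquad f_2=b\cdot q+b'q',\qquad\mathcal K=n\pi(e^{f_2}-1-f_2),$$
$$\Phi(z)=\mathbb Ee^{S_n(f_1+f_2)},\qquad\Phi_0(z)=\exp\big(\tfrac n2\sigma(f_1,f_1)+\mathcal K\big).$$
We work in the region where $|\operatorname{Re}z|,|a|,|b|,|b'|\le c_\Lambda$ and $|\operatorname{Im}z|\le2c_\Lambda\sqrt n$. For small $c_\Lambda$ and large $n$, Lemma 1 applies with $\epsilon=2\Lambda h\langle z\rangle$. The centering factor $e^{-n\pi(f_1+f_2)}$ has modulus at most $e^{C\sqrt n}$. Hence, for some $\kappa_1<1$,
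$$\Phi=\Phi_0\,e^{O(h\langle z\rangle^3)}\big(1+O(h\langle z\rangle)\big)+O(\kappa_1^n).$$
In this region, $|\mathcal K|\le C$, $|\Phi_0|\le Ce^{-|z|^2/(3\Lambda)}$ and $h\langle z\rangle^3\le C(1+c_\Lambda|z|^2)$. After decreasing $c_\Lambda$, we get
$$|\Phi-\Phi_0|\le Che^{-|z|^2/(4\Lambda)}+C\kappa_1^n .$$

By Cauchy's inequalities in $z$, the function
$$t\mapsto\widehat\phi(ht)(\Phi-\Phi_0)(it)+\big(\widehat\phi(ht)-\widehat\phi(0)\big)\Phi_0(it)$$
and its derivatives up to order $m$ have $L^1(\mathbb R^d)$ norm $O(h)$. Fourier inversion and integration by parts then give
$$\begin{aligned}&\mathbb E\big[\phi_h(w+hS_n(g))\,e^{ahS_n(g')+b\cdot S_n(q)+b'S_n(q')}\big]\\&\qquad=\widehat\phi(0)\,e^{\mathcal K+a^2\sigma(g',g')/2}\,\Gamma'_{\Sigma(g)}\big(w+a\sigma(g,g')\big)+O(h\langle w\rangle^{-m}).\end{aligned}\tag{6}$$
Here the Gaussian density is extended to $\mathbb C^d$. The error is holomorphic in $(a,b,b')$, so its derivatives at the origin are also $O(h\langle w\rangle^{-m})$. The factor $P(S_n(q))$ is produced by applying $P(\partial_b)$ at $b=0$. This proves (a).

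By (5), the main term of (6) differs from its value at $a=0$ by $O([g']\langle w\rangle^{-m})$. Cauchy's inequalities in $(a,b)$ give (b).

For (c), take $a=0$. At $b'=0$,
$$\partial_{b'}\mathcal K=n\pi\big(q'(e^{b\cdot q}-1)\big),\qquad\partial^j_{b'}\mathcal K=n\pi(q'^je^{b\cdot q})\quad(j\ge2).$$
Each of these is at most $C(n/K)\,\pi(U(|q|+|q'|))\le C/K$ in modulus. Every term of $e^{-\mathcal K}\partial^4_{b'}e^{\mathcal K}$ other than $\partial^4_{b'}\mathcal K$ is a product of at least two such factors. Thus
$$|\partial^4_{b'}e^{\mathcal K}|\le C\big(K^{-2}+n\pi(q'^4)\big),$$
and Cauchy's inequalities in $b$ give (c). ∎

### 3.3. Proof of Lemma 1

We use the spectral method, as in [7, 9]. A fixed power of the perturbed kernel is close in norm to a projection, so elementary perturbation theory suffices.

• *Spectral decomposition.* Work on the space of measurable functions with finite norm $\|\varphi\|=\sup|\varphi|/v$. Put $T\varphi=Q(e^f\varphi)$, $\Pi\varphi=\pi(\varphi)1$ and $\xi=e^f-1$. Then $|\xi|\le\min(4,e|f|)$. Since $Q|f_2|\le\min(1,\epsilon^2v^2)\le\epsilon v$, we have $Q|\xi|\le C\epsilon v$.

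Let $\eta\in(0,1)$. Choose $N$ with $\kappa^{N/3}\le\eta$, and require $c_0\le\eta^3/N$. The product $Y=\prod_{k\le N}e^{f(Z_k)}$ satisfies $|Y-1|\le\min(4,e\sum_{k\le N}|\xi(Z_k)|)$. Therefore
$$\mathbb E_x|Y-1|\le CN\epsilon\,v(x).\tag{7}$$
By (3) and the Cauchy–Schwarz inequality,
$$\mathbb E_x\big[|Y-1|\,v(X_N)\big]\le C\min\big\{\eta v(x)+1,\ (N\epsilon v(x))^{1/2}v(x)\big\}.$$
Use the first bound when $v(x)\ge1/\eta$ and the second otherwise. Together with (3), this gives $\|T^N-\Pi\|\le C\eta$, with $C$ independent of $\eta$ and $N$.

Now fix $\eta$ small. By a Neumann series, $(z-T^N)^{-1}$ is uniformly bounded on $\{|z|\ge1/4,\ |z-1|\ge1/4\}$. The spectral projection $\Pi_f$ of $T^N$ for the disc around $1$ is within $C\eta$ of $\Pi$, so it has rank one. It commutes with $T$. Hence $T\Pi_f=\lambda\Pi_f$ for some $\lambda$, and $\|T^n-\lambda^n\Pi_f\|\le C4^{-n/N}$.

The resolvent identity gives
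$$\Pi_f1-1=\frac1{2\pi i}\oint_{|z-1|=1/4}(z-T^N)^{-1}(T^N1-1)\,\frac{dz}{z-1}.$$
By (7), $\|\Pi_f1-1\|\le C\epsilon$. The expectation in the lemma equals $\mu(T^n1)$, so the first assertion follows.

• *The eigenfunction.* Decrease $c_0$ if necessary, and write $\Pi_f1/\pi(\Pi_f1)=1+\rho$. Then
$$\pi\rho=0,\qquad|\rho|\le C\epsilon v,\qquad\lambda-1=\pi\big(\xi(1+\rho)\big).$$
Taylor's formula and the inequality $\epsilon U|f_2|\le\epsilon^2U^2+|f_2|$ give
$$|\xi-f_1|+|\xi\rho|\le C(\epsilon^2U^2+|f_2|).\tag{8}$$
The image of the right side under $Q$ is $O(\epsilon^2v^2)$. In particular, $\lambda-1=\pi f_1+O(\epsilon^2)$. The eigenvalue equation now reads
$$\rho-Q\rho=Q\big(\xi(1+\rho)\big)-(\lambda-1)(1+\rho)=Qf_1-\pi f_1+O(\epsilon^2v^2).$$
The remainder has $\pi$-mean zero. Applying $\sum_{k\ge0}Q^k$ and (3), we find $\rho=\mathcal Rf_1+O(\epsilon^2v^2)$.

• *The eigenvalue.* By the last estimate and (8), $\pi(\xi\rho)=\pi(f_1\mathcal Rf_1)+O(\epsilon^3)$. Moreover,
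$$\xi=f_1+\tfrac12f_1^2+(e^{f_2}-1)+O(\epsilon^3U^3+\epsilon U|f_2|).$$
Therefore
$$\lambda=1+\pi f_1+\tfrac12\pi(f_1^2)+\pi(f_1\mathcal Rf_1)+\pi(e^{f_2}-1)+O(\epsilon^3).$$
Since $(\lambda-1)^2=(\pi f_1)^2+O(\epsilon^3)$, taking the logarithm ends the proof. ∎

## 4. A Berry–Esseen theorem for multivariate $M$-estimators

Let $\psi:\mathcal A\times E^2\to\mathbb R^d$ be measurable, and write $\psi(\alpha)=\psi(\alpha,\cdot)$. For each $\theta$, fix a Borel set $B\subset\mathcal A$ with $\mathbb B(\alpha_0,1/L)\subset B\subset\mathbb B(\alpha_0,L)$. For $\alpha\in B$ and $\delta>0$, define the following functions on $E^2$:
$$\Omega_\delta(\alpha)=\sup_{\beta\in B,\ |\beta-\alpha|\le\delta}|\psi(\beta)-\psi(\alpha)|,\qquad\Omega_0(\alpha)=\lim_{\delta\downarrow0}\Omega_\delta(\alpha),$$
$$I_\delta(\alpha)=1\big\{|\psi(\beta)-\psi(\alpha)|>|\beta-\alpha|/\delta\ \text{ for some }\beta\in B\text{ with }|\beta-\alpha|\ge\delta\big\}.$$
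We assume these functions to be measurable.

**Assumptions.** For every $\theta\in\Theta$ and $\alpha\in B$:

- **(H1)** $|\psi(\alpha)|\le U+|\alpha-\alpha_0|U^2$, with $U$ as in (4).
- **(H2)** There is a measurable $\ell(x,u)$, not depending on $\alpha$, with $\int_0^\infty\ell(x,u)\,du\le LV(x)$ and
$$Q\big((\Omega_\delta(\alpha)+I_\delta(\alpha))1\{U>u\}\big)(x)\le\delta\,\ell(x,u)\qquad(\delta,u>0,\ x\in E).$$
- **(H3)** For some matrix $J=J(\theta)$,
$$|\pi\psi(\alpha)-J(\alpha-\alpha_0)|\le L|\alpha-\alpha_0|^2,\qquad|\pi\psi(\alpha)|\ge|\alpha-\alpha_0|/L.$$
- **(H4)** $\Sigma(\psi(\alpha_0))\succeq\mathrm{Id}/L$.
- **(H5)** For some $r_n,\gamma_n\ge0$ independent of $\theta$, with probability at least $1-\gamma_n$,
$$\widehat\alpha_n\in B\qquad\text{and}\qquad\Big|\sum_{k=1}^n\psi(\widehat\alpha_n,Z_k)\Big|\le nr_n+\sum_{k=1}^n\Omega_0(\widehat\alpha_n,Z_k).$$

The last sum vanishes for continuous scores. It allows for the fact that an equation with jumps may have no exact root. Integrating (H2) in $u$ gives
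$$[\Omega_\delta(\alpha)+I_\delta(\alpha)]\le L\delta.\tag{9}$$
From (H3) and (9), $\|J^{-1}\|\le L$ and $\|J\|\le L^2$.

**Theorem 3.** *Assume $(\mathcal M)$ and (H1)–(H5), and let $\Sigma_\theta=J^{-1}\Sigma(\psi(\alpha_0))J^{-\top}$. There is $C=C(d,L,\kappa)$ such that, for all $n\ge1$,*
$$\sup_{\theta\in\Theta}\sup_{A\in\mathcal C}\big|\mathbb P_{\theta,\mu}\{\sqrt n(\widehat\alpha_n-\alpha_0)\in A\}-\Gamma_{\Sigma_\theta}(A)\big|\le C\Big(\frac1{\sqrt n}+\sqrt n\,r_n+\gamma_n\Big).$$

**Remark 1 (Lipschitz scores).** Suppose that $\psi(\cdot,z)$ is Lipschitz on $B$ with constant $\operatorname{Lip}(z)$, and that
$$Q\big(|\psi(\alpha_0)|^3+\operatorname{Lip}^{3/2}\big)\le CV.\tag{10}$$
Take $U=v(x)+v(y)+|\psi(\alpha_0)|+\operatorname{Lip}^{1/2}$. Then $\Omega_\delta\le\delta U^2$ and $I_\delta\le1\{\delta U^2>1\}\le\delta U^2$. So (H1) and (H2) hold, with $\ell(\cdot,u)=2Q(U^21\{U>u\})$ and a larger $L$.

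In the setting of [8], where $d=1$, $\psi=F'$ and $F''=\partial F'/\partial\alpha$, condition (10) replaces (1) with $m>3$. The first inequality of (H3) follows from $\pi|F''(\alpha)-F''(\alpha_0)|\le L|\alpha-\alpha_0|$, and no condition on the variance of $F''$ remains. Our choice of $B$ keeps $\alpha_0(\theta)$ away from the endpoints of $\mathcal A$, without which no uniform bound can hold.

**Proof of Theorem 3.** We check the assumptions of Theorem 1. We may suppose that $\alpha_0=0$, that $n$ is large and that $\sqrt nr_n\le1$. A number $\delta_1\le1/(4L)$ will be fixed in Step 4. Until then, no constant depends on it.

*Step 1: truncation.* Put $U_*=U1\{U\le\sqrt n\}$ and $\omega_\delta=\min(\Omega_\delta,4U_*)$. Define $\psi^*(\alpha)$ by letting $J\psi^*(\alpha)$ be the Euclidean projection of $\psi(\alpha)$ on $\mathbb B(0,2U_*)$. Then $|\psi^*|\le2LU_*$. For $\alpha,\beta\in B$,
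$$\begin{aligned}|\psi^*(\beta)-\psi^*(\alpha)|&\le L\omega_\delta(\alpha)&&\text{if }|\beta-\alpha|\le\delta,\\\omega_0(\beta)&\le2\omega_\delta(\alpha)&&\text{if }|\beta-\alpha|<\delta.\end{aligned}\tag{11}$$
By (H1),
$$|\psi(\alpha)-J\psi^*(\alpha)|\le|\alpha|U^21\{|\alpha|U>1\}+(U+|\alpha|U^2)1\{U>\sqrt n\}.\tag{12}$$
With (4), (5) and (H3), this implies
$$|\pi\psi^*(\alpha)-\alpha|\le C(|\alpha|^2+1/n),\qquad\Sigma(\psi^*(0))=\Sigma_\theta+O(h).\tag{13}$$

*Step 2: the set $\mathcal Z$.* Define
$$\Upsilon(\beta)=|\beta|\sum_k\big(U_*^21\{|\beta|U_*>1\}\big)(Z_k),\qquad\tau(\beta)=L\Big(nr_n+\sum_k\omega_0(\beta,Z_k)+3\Upsilon(\beta)\Big).$$
Let $\mathcal Z$ consist of the points $\sqrt n\beta$ with $|\beta|\le\delta_1$ and
$$(\beta-\alpha)\cdot\sum_k\psi^*(\beta,Z_k)\le\tau(\beta)|\beta-\alpha|\qquad\text{for all }|\alpha|\le\delta_1.\tag{14}$$

This set is never empty. To see this, mollify $\sum_k\psi^*(\cdot,Z_k)$ at radius $1/i$, and call the result $\Psi_i$. By Brouwer's theorem, some $\beta_i$ equals the projection of $\beta_i-\Psi_i(\beta_i)$ on $\mathbb B(0,\delta_1)$. Thus $(\beta_i-\alpha)\cdot\Psi_i(\beta_i)\le0$ for all $\alpha$ in this ball. By (11), any limit point of $(\beta_i)$ satisfies (14).

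Let $\mathcal E$ be the event on which the conditions of (H5) hold, $\max_kU(Z_k)\le\sqrt n$ and $|\widehat\alpha_n|\le\delta_1$. Where $U\le\sqrt n$, (H1) gives
$$\Omega_0(\beta)\le\omega_0(\beta)+2|\beta|U^21\{|\beta|U>1\}.$$
With (12), we get $|\sum_k\psi^*(\widehat\alpha_n,Z_k)|\le\tau(\widehat\alpha_n)$ on $\mathcal E$. Hence $\sqrt n\widehat\alpha_n\in\mathcal Z$ on $\mathcal E$.

*Step 3: the field.* Lemma A.2 provides a function $\psi^s$, smooth in $\alpha$, such that for $|\alpha|\le1/(2L)$,
$$\begin{gathered}|\psi^s|\le CU_*,\qquad|\psi^s-\psi^*|\le C(\omega_{2/n}+U_*I_{2/n}),\\|\nabla\psi^s|\le Cn\min(1,\omega_{2/n}+I_{2/n}).\end{gathered}\tag{15}$$
Take a smooth $\chi:\mathbb R^d\to[0,1]$ that equals $1$ on $\mathbb B(0,\delta_1)$ and is supported in $\mathbb B(0,2\delta_1)$. Put
$$\Delta(\alpha)=\chi(\alpha)\big(\psi^s(\alpha)-\psi^*(0)\big),\qquad W=hS_n(\psi^*(0)),\qquad D(w)=hS_n(\Delta(hw)).$$
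With $g_t=\psi^*(0)+t\Delta(hw)$ and $q=n^{-1}(\nabla\Delta)(hw)$, we have
$$G_t(w)=w+hS_n(g_t),\qquad\nabla G_t(w)=\mathrm{Id}+S_n(tq).$$
By (9), (11) and (15),
$$[\Delta(\alpha)]\le C(|\alpha|+h)1\{|\alpha|\le2\delta_1\}.\tag{16}$$
Therefore $\Sigma(g_t)=\Sigma_\theta+O(\delta_1+h)$, by (5) and (13).

*Step 4: the events.* If $|w|>\delta_1\sqrt n$, let $\mathcal D_{w,\infty}$ be the whole space and let the other events be empty. Otherwise, put $\alpha=hw$ and
$$\mathcal D_{w,\infty}=\Big\{\max_kU_*(Z_k)>\frac{\sqrt n}{2\langle w\rangle}\Big\}\cup\Big\{\frac1n\sum_k\big(U_*^21\{\delta_1U_*>1\}\big)(Z_k)>(L^2+1)\delta_1\Big\}.$$

Suppose that this event fails, and that $\sqrt n\beta\in\mathcal Z$ is at scale $K\ge2$ from $w$. Then $K/2<n|\beta-\alpha|\le K$ and $K\le4n\delta_1$. If $|\beta|\le2|\alpha|$, then $\Upsilon(\beta)=0$. If not, then $|\beta|\le2K/n$. In both cases, $\Upsilon(\beta)\le C\delta_1K$.

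Let $\delta=\delta_1K/n$. Let $\mathcal N$ be the set of points of the lattice $(\delta/\sqrt d)\mathbb Z^d$ in $\mathbb B(\alpha,2K/n)\cap\mathbb B(0,2\delta_1)$. It has at most $C\delta_1^{-d}$ elements. One of them, $\alpha'$, satisfies $|\alpha'-\beta|<\delta$. Since $\sqrt nG_1(w)=n\alpha+S_n(\psi^s(\alpha))$,
$$\sum_k\psi^*(\alpha',Z_k)=n(\alpha'-\alpha)+\sqrt nG_1(w)+S_n\big(\psi^*(\alpha')-\psi^s(\alpha)\big)+n\big(\pi\psi^*(\alpha')-\alpha'\big).$$
By (13), the last term is $O(\langle w\rangle^2+\delta_1K)$. By (9), $n\pi\omega_\delta(\alpha')\le C\delta_1K$. Take the scalar product of the identity with $(\beta-\alpha)/|\beta-\alpha|$, and use (11) and (14). For some $C_0\ge1$, we obtain
$$\frac K2\le C_0\delta_1K+C_0(1+nr_n)\langle w\rangle^2+\sqrt n|G_1(w)|+C_0\max_{g\in\mathcal F}|S_n(g)|.\tag{17}$$
Here $\mathcal F=\mathcal F_{w,K}$ consists of the functions $\omega_\delta(\alpha')$ and the coordinates of $\psi^*(\alpha')-\psi^s(\alpha)$, for $\alpha'\in\mathcal N$.

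Now fix $\delta_1$ so small that $C_0\delta_1\le1/8$ and $\Sigma(g_t)\succeq\Sigma_\theta/2$ for large $n$. Put $K_w=8C_0(1+nr_n)\langle w\rangle^2$. Let $\mathcal D_{w,K}$ be the whole space if $K\le K_w$. If $K_w<K\le4n\delta_1$, let
$$\mathcal D_{w,K}=\Big\{\sqrt n|G_1(w)|+C_0\max_{g\in\mathcal F}|S_n(g)|\ge K/4\Big\}.$$
Let it be empty for the other finite $K$. By (17), these events have the covering property required in (A3).

*Step 5: conditions (A1) and (A2).* By (9) and (15), $g_t$ and $\Delta(hw)$ belong to $\mathcal G(\Lambda)$, and $q$ belongs to $\mathcal P(\Lambda)$, for some constant $\Lambda$. We take $\Lambda$ large enough that $\Sigma(g_t)\succeq\mathrm{Id}/\Lambda$ and that it also serves for the functions of Step 6. None of these functions depends on $\phi$.

Next choose a Schwartz function $\phi\ge0$ with integral one and with $\widehat\phi$ supported in $\mathbb B(0,c_\Lambda)$. A normalized squared modulus of the Fourier transform of a narrow bump function will do.

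Theorem 2(a) and (13) give (A1) with $\varepsilon=Ch$. The entries of $\operatorname{adj}(\nabla G_t)$ are polynomials in $S_n(tq)$, and $[\Delta(hw)]\le Ch\langle w\rangle$ by (16). So Theorem 2(b), with $j=1$ and $m=d+2$, gives (A2) with $\varepsilon=Ch$.

*Step 6: condition (A3).* Define a positive measure on events by
$$\nu_w(\mathcal D)=\langle w\rangle^{d+5}\,\mathbb E\big[\phi_h(G_1(w))(1+|S_n(q)|^2)^d\,1_{\mathcal D}\big].$$
Then $\mathbb E[|p_1(w)|1_{\mathcal D}]\le C\langle w\rangle^{-d-5}\nu_w(\mathcal D)$. It therefore suffices to bound $\nu_w(\mathcal D_{w,K})$ by $Cb_K\langle w\rangle^4$. We use Theorem 2 with $m=d+5$. By part (a), $\nu_w$ has mass at most $C$.

We first show that
$$\nu_w(\mathcal D_{w,\infty})\le Ch\langle w\rangle^4.\tag{18}$$
This is clear if $|w|>\delta_1\sqrt n$. Otherwise, consider
$$g'=h^3U_*^4,\qquad g''=hU_*^21\{\delta_1U_*>1\}.$$
Both lie in $\mathcal G(1)$, and $[g'],[g'']\le Lh$. The nonnegative variable $h\sum_kg'(Z_k)=hS_n(g')+O(h)$ has $\nu_w$-integral $O(h)$, by part (b). It exceeds $(2\langle w\rangle)^{-4}$ on the first event defining $\mathcal D_{w,\infty}$. On the second event, $hS_n(g'')>\delta_1$, and this has $\nu_w$-measure $O(h)$ by part (b) with $j=2$. This proves (18).

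For $K\le K_w$, the bound on the mass gives
$$\nu_w(\mathcal D_{w,K})\le C\langle w\rangle^4\min\{1,(1+nr_n)^2/K^2\}.\tag{19}$$

Now let $K_w<K\le4n\delta_1$. Part (a), applied to the function $|s|^2\phi(s)$, gives
$$\nu_w\{\sqrt n|G_1(w)|\ge K/8\}\le CK^{-2}.\tag{20}$$
Put $\bar\ell(u)=\int\ell(x,u)\,\pi(dx)$ and $c_1=1/(8C_0)$. We claim that every $g\in\mathcal F$ satisfies
$$\nu_w\{|S_n(g)|\ge c_1K\}\le Ca_K,\qquad a_K=\begin{cases}h+K^{-2}+K^{-3}\int_0^Ku^2\bar\ell(u)\,du,&K\le\sqrt n,\\K^{-1},&K>\sqrt n.\end{cases}\tag{21}$$
By (11) and (15), for some $\alpha'\in\mathcal N$,
$$|g|\le CU_*,\qquad|g|\le C\big(\omega_{2K/n}(\alpha)+\omega_\delta(\alpha')+U_*I_{2/n}(\alpha)\big).\tag{22}$$

If $K>\sqrt n$, then $h+[g]\le CK/n$. Part (b) with $j=2$ bounds the measure in (21) by $C(n/K^2)(K/n)=C/K$.

If $K\le\sqrt n$, we may assume that $K$ exceeds any given constant, since $a_K\ge K^{-2}$. Let $q_1$ be $g/K$ clipped to $[-1,1]$, and let $q_2=1\{|g|>K\}$. By (22),
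$$q_2\le|q_1|\le\min\Big\{1,\ \frac{CU}K,\ C\Big(\frac{\omega_{2K/n}(\alpha)+\omega_\delta(\alpha')}K+I_{2/n}(\alpha)\Big)\Big\}.$$
Hence (H2) gives $Q(|q_i|1\{U>u\})\le C\ell(\cdot,u)/n$ for $i=1,2$. Thus $q_i\in\mathcal P(\Lambda)$, and
$$n\pi(q_i^4)\le Cn\,\pi\big(|q_i|\min(1,U/K)^3\big)\le CK^{-3}\int_0^Ku^2\bar\ell(u)\,du .$$
We also have
$$n\pi q_2\le\frac{Cn}K\pi(Uq_2)\le\frac CK\le\frac12,\qquad n\pi|g-Kq_1|\le Cn\,\pi(Uq_2)\le C.$$
Suppose that $|S_n(g)|\ge c_1K$. If $q_2(Z_k)=1$ for some $k$, then $S_n(q_2)\ge1/2$. Otherwise, $S_n(g)=KS_n(q_1)+O(1)$, so $|S_n(q_1)|\ge c_1/2$. Part (c) and Markov's inequality now give (21).

By (18)–(21), we may take
$$b_\infty=Ch,\qquad b_K=C\big(a_K+\min\{1,(1+nr_n)^2/K^2\}\big).$$
Observe that
$$\sum_{K\in\mathbb K}K^{-2}\int_0^Ku^2\bar\ell(u)\,du\le C\int_0^\infty\bar\ell(u)\,du\le C.$$
The remaining sums over $K$ are geometric. We conclude that $\sum_K\min(1,hK)b_K\le Ch(1+nr_n)$. Thus (A1)–(A3) hold with $\varepsilon=C(h+\sqrt nr_n)$.

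*Step 7: conclusion.* Apply Lemma A.1 with $\eta=\delta_1/(2L)$. Outside an event of probability $\gamma_n+Ch$, the conditions of (H5) hold, $\max_kU(Z_k)\le\sqrt n$, and $|\pi\psi(\alpha)|\le r_n+\eta$ at $\alpha=\widehat\alpha_n$. By (H3), we then have $|\widehat\alpha_n|\le L(r_n+\eta)\le\delta_1$. Hence $\mathbb P(\mathcal E^c)\le\gamma_n+Ch$, and Theorem 1 gives the result. ∎

For convex criteria, no assumption on the estimator is needed.

**Corollary 1.** *Let $\mathcal A$ and $F(\cdot,z)$ be convex, and let $\psi$ be a measurable selection of the subdifferential of $F$. Assume $(\mathcal M)$, (H1)–(H4) and $J\succeq\mathrm{Id}/L$. Then (BE) holds for every estimator that minimizes $M_n$ whenever a minimizer exists.*

**Proof.** On the sphere $|\alpha-\alpha_0|=1/(2L^2)$, (H3) gives $(\alpha-\alpha_0)\cdot\pi\psi(\alpha)\ge c>0$. By Lemma A.1, with probability $1-O(h)$ we have $(\alpha-\alpha_0)\cdot\sum_k\psi(\alpha,Z_k)>0$ on the whole sphere. By convexity, minimizers then exist and lie inside it.

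At a minimizer, $\sum_ks_k=0$ for some subgradients $s_k$ of $F(\cdot,Z_k)$. For a unit vector $e$ and small $t>0$, monotonicity gives $e\cdot s_k\le e\cdot\psi(\widehat\alpha_n+te,Z_k)$. Hence $|s_k-\psi(\widehat\alpha_n,Z_k)|\le\Omega_0(\widehat\alpha_n,Z_k)$. So (H5) holds with $r_n=0$ and $\gamma_n=O(h)$. ∎

## 5. Examples

### 5.1. The exponents $3$ and $3/2$ are optimal

Fix $s\in(1,3/2)$ and put $x_0=(s-1)/s$. Let $\xi_k$ be i.i.d. with $\mathbb P\{\xi_k>x\}=(x_0/x)^s$ for $x\ge x_0$, so that $\mathbb E\xi_k=1$. Let $N_k$ be i.i.d. standard normal variables, independent of the $\xi_k$. Consider the scores
$$\psi_1(\alpha)=\alpha-\sqrt{\xi_k}\,N_k,\qquad\psi_2(\alpha)=\xi_k\alpha-N_k .$$
Both come from convex quadratic criteria with $\alpha_0=0$, mean score $\alpha$ and asymptotic variance $1$. In both cases $\mathbb E\widehat\alpha_n^2=O(1/n)$.

The first score has Lipschitz constant $1$, and $\psi_1(0)$ has all moments of order less than $2s$. For the second, $\psi_2(0)$ is Gaussian, and the Lipschitz constant has all moments of order less than $s$.

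Let $\bar\xi$ be the sample mean, $\Gamma$ the standard normal distribution function and $u=\sqrt{x_0}$. Conditioning on the $\xi_k$ gives $\mathbb P\{\sqrt n\widehat\alpha_n\le u\}=\mathbb Ef_i(\bar\xi)$, where
$$f_1(x)=\Gamma(u/\sqrt x),\qquad f_2(x)=\Gamma(ux).$$
On $[x_0,\infty)$, $f_2$ is strictly concave. The function $f_1$ is strictly convex there, since $f_1''$ has the sign of $3-u^2/x$. Subtracting the tangent at $1$, we find
$$|\mathbb Ef_i(\bar\xi)-\Gamma(u)|\ge c\,\mathbb P\{\bar\xi\ge2\}\ge c\,\mathbb P\{\max_k\xi_k\ge2n\}\ge c'n^{1-s}.$$
So (BE) fails in both models. Since $s$ can be arbitrarily close to $3/2$, neither exponent in (10) can be lowered. The rate $n^{-1/2}$ itself cannot be improved for the mean of Bernoulli variables.

### 5.2. Quantile regression and autoregression

Let $R=R(x,y)\in\mathbb R^d$ be a regressor and $Y=Y(x,y)$ a response. Fix $p\in(0,1)$, and put $\epsilon=Y-\alpha_0\cdot R$. Assume $(\mathcal M)$ and, for all $\theta$ and $x$, the following conditions:

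1. Under $Q(x,\cdot)$ and given $R$, the error $\epsilon$ has $p$-quantile $0$ and a density $f(\cdot\mid x,R)$ that is bounded by $L$ and $L$-Lipschitz.
2. $Q(|R|^3)\le LV$ and $v(y)\le L(v(x)+|R|+|\epsilon|)$.
3. $J=\pi\big(f(0\mid x,R)RR^\top\big)\succeq\mathrm{Id}/L$.

**Corollary 2.** *Under these conditions, the regression quantile satisfies (BE), with $\Sigma_\theta=p(1-p)J^{-1}\pi(RR^\top)J^{-1}$.*

**Proof.** The criterion is convex, with score $\psi(\alpha)=R\,(1\{Y\le\alpha\cdot R\}-p)$. Take $U=v(x)+v(y)+|R|$, and let $B$ be a ball around $\alpha_0$ of small radius, at most $1$. Then (H1) holds, and
$$\Omega_\delta(\alpha)\le|R|\,1\{|Y-\alpha\cdot R|\le\delta|R|\},\qquad I_\delta(\alpha)\le1\{|Y-\alpha\cdot R|\le\delta|R|^2\}.$$
Both left sides vanish unless $|\epsilon|\le|R|$, in which case $U\le C(v(x)+|R|)$. So (H2) holds with
$$\ell(x,u)=C\int|R|^2\,1\{C(v(x)+|R|)>u\}\,Q(x,dy).$$
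The Lipschitz density gives $|\pi\psi(\alpha)-J(\alpha-\alpha_0)|\le L\pi(|R|^3)|\alpha-\alpha_0|^2$. This implies (H3) if $B$ is small enough. Finally, the $\psi(\alpha_0,Z_k)$ are martingale differences with stationary covariance $p(1-p)\pi(RR^\top)\succeq p(1-p)J/L$. Corollary 1 applies. ∎

For i.i.d. pairs $(R_k,Y_k)$, take $V\equiv1$. Condition 2 then reduces to a uniform bound on $\mathbb E|R_1|^3$. No moment of the response and no non-lattice condition on the design are required.

### 5.3. The AR(1) process with ARCH(1) errors

Consider the model of [8, Section 5]:
$$X_k=\rho_0X_{k-1}+\varsigma(X_{k-1})\epsilon_k,\qquad\varsigma^2(x)=a_0+b_0x^2,\qquad X_0=0.$$
The $\epsilon_k$ are i.i.d., with mean $0$, variance $1$ and a fixed positive continuous density. The parameters satisfy $|\rho_0|\le\bar\rho$, $0<m_a\le a_0\le M_a$ and $0<m_b\le b_0\le M_b$. It is shown in [8] that $(\mathcal M)$ holds with $V=(1+|x|)^p$ if
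$$(\bar\rho+\sqrt{M_b})^p\,\mathbb E(1+|\epsilon_1|)^p<1.$$
For $p>12$, that paper obtains the rate $n^{-1/2}\log n$ for a two-step estimator $\widehat b_n$.

Let $s_0=a_0/(1-\rho_0^2-b_0)$ be the stationary variance. The estimators $(\widehat\rho_n,\widehat s_n,\widehat b_n)$ of [8], with $\widehat b_n$ unconstrained, are the root for the score
$$\psi(\rho,s,b)=\Big(x(y-\rho x),\ \ y^2-s,\ \ (x^2-s)\big[(y-\rho x)^2-s(1-\rho^2-b)-bx^2\big]\Big).$$

**Corollary 3.** *If the condition above holds with $p=12$, then $(\widehat\rho_n,\widehat s_n,\widehat b_n)$ satisfies (BE).*

**Proof.** The score is a polynomial in the parameter, with coefficients of degree at most $4$ in $(x,y)$. This gives (10) and the first inequality of (H3).

Since $\epsilon_1$ has a density, $(\epsilon_1,\epsilon_1^2)$ has a nonsingular covariance matrix. Conditioning on $X_0$ then gives $\operatorname{Var}_\pi(X_1^2)\ge cm_a^2$. The matrix $J$ is bounded and triangular, with diagonal entries $-s_0$, $-1$ and $-\operatorname{Var}_\pi(X_1^2)$. Hence (H3) holds on a small ball $B$.

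Up to a telescoping term, $\psi(\alpha_0)$ is the image of the martingale difference
$$\big(x\varsigma\epsilon,\ \ \varsigma^2(\epsilon^2-1),\ \ x^2\varsigma^2(\epsilon^2-1)\big)$$
under a triangular matrix with uniformly bounded inverse. The scalar product of this vector with $u\in\mathbb R^3$ has stationary variance at least
$$c\,\mathbb E_\pi\big[u_1^2X_0^2+(u_2+u_3X_0^2)^2\big]\ge c'|u|^2.$$
This proves (H4).

The estimator is a rational function of empirical means of monomials of degree at most $4$. Its denominators are bounded away from zero at the stationary means. Lemma A.1(b) therefore gives (H5), with $r_n=0$ and $\gamma_n=O(h)$. ∎

In particular, the logarithm disappears for the two-step estimator itself. If $b_0$ stays away from the endpoints of $[m_b,M_b]$, the version constrained to that interval agrees with $\widehat b_n$ with probability $1-O(h)$, and so satisfies the same bound.

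## 6. Conclusion

Theorem 3 extends the uniform Berry–Esseen bound of [8] to the critical moment exponents, to every dimension and to discontinuous scores, with no loss in the rate. For Lipschitz scores, the rate and both exponents are optimal.

Two questions remain. We have not estimated how the constant grows with $d$. We also do not know whether $I_\delta$ can always be deleted from (H2). It costs nothing under (10), and it is redundant when $|\psi|\le b$, because then $I_\delta\le\Omega_{2b\delta}$.

## Appendix: Complements for the proof of Theorem 3

**Lemma A.1.** *Assume $(\mathcal M)$ and (4), and fix $\eta,\Lambda>0$.*

*(a) $\mathbb P\{\max_{k\le n}U(Z_k)>\sqrt n\}\le Ch$.*

*(b) If $|g|\le\Lambda U^2$, then $\mathbb P\{|S_n(g)|>\eta n\}\le Ch$.*

*(c) Under (H1) and (H2), outside an event of probability $Ch$,*
$$|S_n(\psi(\alpha))|+\sum_k\Omega_0(\alpha,Z_k)\le\eta n\qquad\text{for all }\alpha\in B.$$

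**Proof.** Markov's inequality gives
$$\mathbb P_x\{U(Z_k)>\sqrt n\}\le\min\{1,Ch^3(\kappa^kV(x)+1)\}\le C\big(h\kappa^{k/3}v(x)+h^3\big).$$
Summing over $k$ and integrating against $\mu$ proves (a).

For (b), we may suppose that $g$ is real and $n$ is large. The function $g'=hg1\{U\le\sqrt n\}$ lies in $\mathcal G(\Lambda)$, and $[g']\le Ch$. Apply Lemma 1 with $f_1=ahg'$ and $f_2=0$. By (5), $\mathbb Ee^{ahS_n(g')}=1+O(h)$ for complex $|a|\le c$. Cauchy's inequality yields $\mathbb E(hS_n(g'))^2\le Ch$. Outside the event in (a), $S_n(g)/n=hS_n(g')+O(h)$. Chebyshev's inequality proves (b).

For (c), cover $B$ by finitely many open balls of radius $\delta$ with centers $\alpha_i\in B$. On the $i$th ball, the left side is at most
$$|S_n(\psi(\alpha_i))|+3|S_n(\Omega_\delta(\alpha_i))|+4n\pi\Omega_\delta(\alpha_i).$$
By (9), the last term is at most $\eta n/2$ if $\delta=\eta/(8L^2)$. By (H1), part (b) applies to the other two terms. ∎

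**Lemma A.2.** *In the setting of Step 1, for $n\ge4L$, there is a measurable function $\psi^s$, smooth in $\alpha$, that satisfies (15).*

**Proof.** We use McShane's infimal convolution [10]. For each coordinate $i$, put
$$\psi_i^\flat(\alpha)=\inf_{\beta\in B\cap\mathbb Q^d}\big\{\psi_i^*(\beta)+Ln|\beta-\alpha|\big\}.$$
This function is measurable and $Ln$-Lipschitz in $\alpha$. It is bounded by $2LU_*$ on $\mathbb B(0,1/L)$. Let $\psi^s$ be its convolution with $n^d\vartheta(n\,\cdot)$, where $\vartheta$ is a fixed smooth probability density supported in the unit ball. Then $|\psi^s|\le CU_*$ and $|\nabla\psi^s|\le Cn$ on $\mathbb B(0,1/(2L))$. This proves (15) when $I_{2/n}(\alpha)=1$.

Suppose now that $I_{2/n}(\alpha)=0$ and $|\alpha'-\alpha|\le1/n$. If $|\beta-\alpha|>2/n$, then
$$|\psi^*(\beta)-\psi^*(\alpha)|\le Ln|\beta-\alpha|/2\le Ln|\beta-\alpha'|.$$
If $|\beta-\alpha|\le2/n$, then $|\psi^*(\beta)-\psi^*(\alpha)|\le L\omega_{2/n}(\alpha)$. Hence
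$$\psi_i^\flat(\alpha')\ge\psi_i^*(\alpha)-L\omega_{2/n}(\alpha).$$
Letting $\beta\to\alpha'$ in the infimum gives $\psi_i^\flat(\alpha')\le\psi_i^*(\alpha)+L\omega_{2/n}(\alpha)$. Integrating these bounds against the kernel and its gradient, we obtain
$$|\psi^s(\alpha)-\psi^*(\alpha)|+n^{-1}|\nabla\psi^s(\alpha)|\le C\omega_{2/n}(\alpha).\qquad∎$$
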